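\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
 \newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\trace}{Trace}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\def\ang#1#2{\langle #1,#2\rangle}
\def\ve{\varepsilon}
\def\fg{\mathfrak g}
\def\fa{\mathfrak a}
\def\fn{\mathfrak n}
\def\fm{\mathfrak m}
\def\cW{\mathcal W}
\def\cH{\mathcal H}

\begin{document}

\title[Generators of annihilators]
{Minimal polynomials of central elements and annihilators of scalar
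generalized Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the annihilator of a scalar generalized Verma module with regular
infinitesimal character is generated, modulo the center, by a minimal polynomial
in any prescribed faithful irreducible finite dimensional representation.
We also construct a second generator system, which remains valid at all dominant
singular parameters.
\end{abstract}
\maketitle

\section{Introduction}

Let $\fg$ be the complexified Lie algebra of a real reductive Lie group.
The sections of a homogeneous line bundle over a generalized flag manifold
usually satisfy many differential equations besides those coming from the center
$Z(\fg)$ of the enveloping algebra $U(\fg)$. These equations form a two-sided
ideal. To use them, for instance to characterize the image of a Poisson transform
as in \cite{OS}, one needs explicit generators and one has to know for which
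parameters they suffice.

Let $\lambda$ be a character of a standard parabolic subalgebra
$\mathfrak p_\Theta\supset\mathfrak b$. Denote by $J_\Theta(\lambda)$ and
$J(\lambda)$ the left ideals generated by the elements $X-\lambda(X)$ with
$X\in\mathfrak p_\Theta$ and $X\in\mathfrak b$, respectively, and put
$M_\Theta(\lambda)=U(\fg)/J_\Theta(\lambda)$. We look for explicit two-sided
ideals $I$ such that
\begin{align}
 I&=\Ann M_\Theta(\lambda),\label{eq:ann}\\
 J_\Theta(\lambda)&=I+J(\lambda).\label{eq:gap}
\end{align}
An ideal satisfying \eqref{eq:gap} is said to {\it describe the gap}.

For $\mathfrak{gl}_n$, Oshima \cite{O1} solves \eqref{eq:ann} for every $\lambda$.
For the classical Lie algebras he uses quantized minimal polynomials \cite{O2}.
Oda and Oshima \cite{OO} extend the latter method to any reductive $\fg$, and
attach an ideal $I_{\pi,\Theta}(\lambda)$ to each faithful irreducible finite
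dimensional representation $\pi$. Their main result
\cite[Theorem~3.21, Corollary~3.22]{OO} gives \eqref{eq:gap} when certain
polynomials in $\lambda$ do not vanish, and \eqref{eq:ann} when moreover
$\lambda+\rho$ is dominant. For some $\pi$ these polynomials are identically zero
\cite[Appendix~B]{OO}. Regularity of $\lambda+\rho$ is shown there to suffice for
\eqref{eq:gap} in types $A$, $B$, $C$ and $G_2$, whereas further hyperplanes are
removed in types $D$, $E$ and $F_4$ \cite[Proposition~4.12]{OO}.

In this paper we remove the restrictions on $\pi$, on dominance and on the type
of $\fg$. The ideal $I_{\pi,\Theta}(\lambda)$ comes from the Casimir operator,
and in \S\ref{sec:min} we attach a similar ideal $I^\Delta_{\pi,\Theta}(\lambda)$
to any $\Delta\in Z(\fg)$. Our main result, Theorem~\ref{thm:main}, holds for
{\it every\/} $\fg$, $\pi$ and $\Theta$. It says that $I_{\pi,\Theta}(\lambda)$
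satisfies \eqref{eq:ann} and \eqref{eq:gap} outside an explicit finite union of
proper affine subspaces, and that $I^\Delta_{\pi,\Theta}(\lambda)$ with a generic
$\Delta$ satisfies both for {\it every regular\/} $\lambda+\rho$. The second
assertion also covers all dominant $\lambda+\rho$ for which the gap can be
described by some ideal.

In \S\ref{sec:root} we construct another generator system, which does not involve
$\pi$. For each $\alpha\in\Theta$ it has one irreducible $\ad(\fg)$-submodule of
$U(\fg)$, depending polynomially on $\lambda$. By Theorem~\ref{thm:gap} the
resulting ideal describes the gap {\it if and only if\/}
\[
 \prod_{\beta>0}\ \prod_{0\le j<-\ang\alpha{\beta^\vee}}
 \bigl(\ang{\lambda+\rho}{\beta^\vee}+j\bigr)\ne0\qquad(\forall\alpha\in\Theta).
\]
By Theorem~\ref{thm:ann} it equals the annihilator on a set containing all regular
and all dominant parameters, including singular ones at which no ideal describes
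the gap. Examples are given in \S\ref{sec:exm}. The finitely many singular
hyperplanes outside this set are not treated, although \cite{O1}, \cite{O2} and
\cite{OO} give information on them for classical $\fg$.
Appendix~\ref{app:bad} shows that in general no system polynomial in $\lambda$
generates the annihilator everywhere, and that the Casimir operator alone does
not suffice for all regular parameters.

Several ideas are borrowed. The action of the whole center on a tensor product is
studied by Kostant \cite{Ko2}. The chain of weights in Lemma~\ref{lem:chain} and
the test at $\lambda-\alpha$ are from \cite{OO}. For dominant $\lambda+\rho$, the
decomposition of the annihilator into a sum over $\Theta$ and the generation of
each summand by its minimal $\ad(\fg)$-type belong to the theory of \cite{Du},
\cite{GJ} and \cite{BG}; what \S\ref{sec:root} adds is the explicit polynomial
family and the product formula. A commutative counterpart is Broer's description
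of the ideal of the subregular nilpotent variety \cite{Br}.
Lemma~\ref{lem:sing} uses a pole analysis as in \cite{ES} and the recursion of
\cite{ABRR}, and similar products of coroots occur in \cite{Ka} and \cite{BBP}.
Non-dominant parameters are reached through a theorem of Borho and Jantzen, which
is recalled in Appendix~\ref{app:BJ}.

\section{Minimal Polynomials of Central Elements}\label{sec:min}

Let $\fg=\bar\fn\oplus\fa\oplus\fn$ be a complex reductive Lie algebra with root
system $\Sigma$, positive roots $\Sigma^+$, simple roots $\Psi$ and Weyl group
$W$. Fix a non-degenerate invariant symmetric bilinear form $\ang{\ }{\ }$ which
is positive definite on the real span of $\Sigma$, and root vectors with
$\ang{X_\beta}{X_{-\beta}}=1$. We write $|\xi|^2=\ang\xi\xi$ also for complex
$\xi$, and $\beta^\vee=2\beta/|\beta|^2$. The reflection in $\beta$ is $w_\beta$,
half the sum of $\Sigma^+$ is $\rho$, and $w.\xi=w(\xi+\rho)-\rho$.
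By $\xi\ge\xi'$ we mean that $\xi-\xi'$ is a sum of simple roots, and $\hgt$
denotes the height.

Let $M(\xi)$ be the Verma module with highest weight vector $1_\xi$ of weight
$\xi$, let $L(\xi)$ be its irreducible quotient and $\chi_\xi$ its infinitesimal
character. Put $I(\xi)=U(\fg)\Ker\chi_\xi$. For $D\in U(\fg)$ of weight $0$ define
the polynomial $D_\fa$ by $D1_\xi=D_\fa(\xi)1_\xi$. We use standard facts on
Verma modules as in \cite{Hu}.

For $\Theta\subset\Psi$ let $\fg_\Theta$ be the Levi subalgebra of
$\mathfrak p_\Theta$, with center $\fa_\Theta$, root system $\Sigma_\Theta$, Weyl
group $W_\Theta$ and half sum of positive roots $\rho(\Theta)$. We identify
$\fa_\Theta^*$ with the orthogonal complement of $\Theta$ in $\fa^*$.
{\it We always put\/} $\mu=\lambda+\rho$. For $\lambda\in\fa_\Theta^*$ and
$\alpha\in\Theta$ we have $\ang\mu{\alpha^\vee}=1$, the vector
$X_{-\alpha}1_\lambda$ generates a copy of $M(\lambda-\alpha)$, and
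\[
 M_\Theta(\lambda)=M(\lambda)\Big/\sum_{\alpha\in\Theta}M(\lambda-\alpha).
\]
Thus a two-sided ideal $I$ describes the gap if and only if
\begin{equation}\label{eq:gap2}
 IM(\lambda)=\sum_{\alpha\in\Theta}M(\lambda-\alpha).
\end{equation}

A {\it very general\/} point of an affine space is one outside countably many
proper affine subspaces. If $\lambda\in\fa_\Theta^*$ is very general, then
$w\mu-\mu$ is in the root lattice only for $w\in W_\Theta$, and consequently
$M_\Theta(\lambda)$ is irreducible.

\begin{defn}[$\Theta$-regular parameter]
Let $\lambda\in\fa_\Theta^*$. A root $\beta$ is {\it integral\/} if
$\ang\mu{\beta^\vee}\in\mathbb Z$ and {\it singular\/} if $\ang\mu{\beta^\vee}=0$.
We call $\mu$ {\it regular\/} if no root is singular, and {\it dominant\/} if
$\ang\mu{\beta^\vee}\notin\{-1,-2,\ldots\}$ for all $\beta\in\Sigma^+$.

We call $\lambda$ {\it weakly $\Theta$-regular\/} if for no integral
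$\beta\in\Sigma\setminus\Sigma_\Theta$ the set of integers
\[
 S_\beta=\{\ang\mu{w\beta^\vee};\,w\in W_\Theta\}
\]
has both a positive and a negative element. We call $\lambda$
{\it $\Theta$-regular\/} if, in addition, every singular root is orthogonal to
$\Theta$.
\end{defn}

\begin{lem}\label{lem:reg}
{\rm i)} If $\mu$ is regular, $\lambda$ is $\Theta$-regular. If $\mu$ is dominant,
$\lambda$ is weakly $\Theta$-regular. The parameters which are not weakly
$\Theta$-regular form a finite union of affine hyperplanes.

\noindent
{\rm ii)} If $\lambda$ is weakly $\Theta$-regular, there exists $w\in W$ such that
$w\Theta\subset\Psi$ and $w\mu$ is dominant.
\end{lem}
\begin{proof}
i) For $\alpha\in\Theta$ the coroots $\beta^\vee$ and $w_\alpha\beta^\vee$ are
joined by an $\alpha^\vee$-string of coroots, along which $\mu$ changes in steps
of $1$. Hence there is a singular root if $S_\beta$ contains both signs.
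The second claim holds because $W_\Theta$ preserves
$\Sigma^+\setminus\Sigma_\Theta$. The third holds because $S_\beta$ is the
translate of a fixed finite set by $\ang\lambda{\beta^\vee}$.

ii) Let $\mu_0\in\fa_\Theta^*$ be the mean of $W_\Theta\mu$. Choose $\eta$ in the
real span of $\Sigma$ which is orthogonal to $\Theta$ and to no root outside
$\Sigma_\Theta$, and such that $\operatorname{Re}\ang{\mu_0}\beta<0$ implies
$\ang\eta\beta<0$ for $\beta\in\Sigma$. Then
$P=(\Sigma_\Theta\cap\Sigma^+)\cup\{\beta;\,\ang\eta\beta>0\}$ is a positive
system in which the elements of $\Theta$ are simple. Suppose $\beta\in P$ and
$\ang\mu{\beta^\vee}$ is a negative integer. Then $\beta\notin\Sigma_\Theta$, and
the mean $\ang{\mu_0}{\beta^\vee}$ of $S_\beta$ is negative by assumption.
This contradicts $\ang\eta\beta>0$. So we may take $w$ with $wP=\Sigma^+$.
\end{proof}

Let $\pi$ be a faithful irreducible representation of dimension $N$ and let
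$(\pi^*,E)$ be its contragredient. When $\pi$ is present, $\ang{\ }{\ }$ is its
trace form and $\Delta_\pi$ is the corresponding Casimir operator.
Let $\cW$ be the set of weights of $E$, and $\cW_\Theta$ the set of highest
weights of the irreducible components of $E|_{\fg_\Theta}$.
Let $E=\bigoplus_\Lambda E(\Lambda)$ be the weight decomposition under
$\fa_\Theta$.

\begin{defn}[minimal polynomial]
For $\Delta\in Z(\fg)$ let $F_\pi^\Delta$ be the image of $\Delta$ under the
homomorphism $U(\fg)\to U(\fg)\otimes\End E\simeq M(N,U(\fg))$ given by
$X\mapsto X\otimes1+1\otimes\pi^*(X)$. Let $\Omega$ be the set of distinct
functions on $\fa_\Theta^*$ of the form
$\lambda\mapsto\Delta_\fa(\lambda+\varpi)$ with $\varpi\in\cW_\Theta$. Put
\begin{align*}
 q^\Delta_{\pi,\Theta}(x;\lambda)&=\prod_{f\in\Omega}\bigl(x-f(\lambda)\bigr),\\
 I^\Delta_{\pi,\Theta}(\lambda)&=I(\lambda)+
 \sum_{i,j}U(\fg)\,q^\Delta_{\pi,\Theta}(F^\Delta_\pi;\lambda)_{ij}.
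\end{align*}
\end{defn}

\begin{rem}\label{rem:q}
i) For any polynomial $q$ the entries of $q(F^\Delta_\pi)$ span an
$\ad(\fg)$-stable space, so that $I^\Delta_{\pi,\Theta}(\lambda)$ is two-sided.
They kill a module $M$ if and only if $q(\Delta)$ kills $M\otimes E$.

\noindent
ii) The matrix $F_\pi$ of \cite{OO} satisfies
$F_\pi^{\Delta_\pi}=\Delta_\pi+\pi^*(\Delta_\pi)-2F_\pi$ by
\cite[Lemma~2.26]{OO}. Hence $I^{\Delta_\pi}_{\pi,\Theta}(\lambda)$ is the ideal
$I_{\pi,\Theta}(\lambda)$ of \cite[Definition~3.2]{OO}.

\noindent
iii) If $w\Theta\subset\Psi$, then $\lambda\mapsto w.\lambda$ maps $\fa_\Theta^*$
onto $\fa_{w\Theta}^*$ and $\cW_{w\Theta}=w\cW_\Theta$. Therefore
$I^\Delta_{\pi,\Theta}(\lambda)=I^\Delta_{\pi,w\Theta}(w.\lambda)$.
\end{rem}

\begin{prop}\label{prop:kill}
$I^\Delta_{\pi,\Theta}(\lambda)\subset\Ann M_\Theta(\lambda)$ for all
$\lambda\in\fa_\Theta^*$.
\end{prop}
\begin{proof}
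By the tensor identity, $M_\Theta(\lambda)\otimes E$ has a filtration whose
quotients are induced from the $\fg_\Theta$-modules
$\mathbb C_\lambda\otimes E(\Lambda)$. Each quotient is a direct sum of highest
weight modules with highest weights $\lambda+\varpi$, where $\varpi\in\cW_\Theta$
and $\varpi|_{\fa_\Theta}=\Lambda$. For very general $\lambda$, different
quotients have no infinitesimal character in common. Then the filtration splits
and $q^\Delta_{\pi,\Theta}(\Delta;\lambda)$ acts by zero. In a
Poincar\'e--Birkhoff--Witt basis this operator is polynomial in $\lambda$, so it
vanishes for all $\lambda$.
\end{proof}

We now look for an eigenvalue on $L(\lambda-\alpha)\otimes E$ which is not a root
of $q^\Delta_{\pi,\Theta}$. In the next two lemmas $E$ is irreducible but need not
be faithful, and $\Theta=\Psi$ is allowed. Let $e_0$ be a highest weight vector
of $E$ and $\varpi_0$ its weight.

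\begin{lem}[{cf.~\cite[Lemma~3.15]{OO}}]\label{lem:chain}
Suppose $\alpha\in\Psi$ and $X_\alpha E\ne0$. Let
$\gamma_1,\ldots,\gamma_K=\alpha$ be a shortest path in the Dynkin diagram with
$\ang{\varpi_0}{\gamma_1}\ne0$, and put
$\varpi_i=\varpi_0-\gamma_1-\cdots-\gamma_i$. Then the weights $\ge\varpi_K$ of
$E$ are exactly $\varpi_0,\ldots,\varpi_K$. They have multiplicity one, and
$\ang{\varpi_{K-1}}\alpha>0$.
\end{lem}
\begin{proof}
The weight spaces in question are spanned by vectors obtained from $e_0$ by
applying distinct $X_{-\gamma_j}$ in some order. Put
$e_i=X_{-\gamma_i}\cdots X_{-\gamma_1}e_0$ and let $j>i$. Then
$X_{\gamma_j}e_i=0$, and $\ang{\varpi_i}{\gamma_j}$ is positive for $j=i+1$ and
zero for $j>i+1$. By induction on $i$, we have $X_{-\gamma_j}e_i\ne0$ exactly for
$j=i+1$.
\end{proof}

\begin{lem}[extra infinitesimal character]\label{lem:key}
Suppose $\lambda$ is $\Theta$-regular, $\mu$ is dominant, $\alpha\in\Theta$ and
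$X_\alpha E\ne0$. Put $\varpi=\varpi_K$.

\noindent
{\rm i)} $L(\lambda-\alpha)\otimes E$ has a composition factor with infinitesimal
character $\chi_{\lambda+\varpi}$.

\noindent
{\rm ii)} $\chi_{\lambda+\varpi}\ne\chi_{\lambda+\varpi'}$ for every
$\varpi'\in\cW_\Theta$.
\end{lem}
\begin{proof}
We first show that for $w\in W$
\begin{equation}\label{eq:star}
 \varpi+\mu-w\mu\in\cW\quad\Longrightarrow\quad w\mu\in\{\mu,\ \mu-\alpha\}.
\end{equation}
Here $\mu-w\mu$ is in the root lattice, so it is $\ge0$ by dominance
\cite[\S\S3.4--3.5]{Hu}. By Lemma~\ref{lem:chain} it equals
$\gamma_{i+1}+\cdots+\gamma_K$ with $0\le i\le K$. Suppose $i\le K-2$. Then
$\beta=\gamma_{i+1}+\cdots+\gamma_{K-1}$ is a positive root with
$\ang\alpha\beta<0$. From $|\mu-\alpha-\beta|^2=|\mu|^2=|\mu-\alpha|^2$ we get
\[
 \ang\mu{\beta^\vee}=1+\ang\alpha{\beta^\vee}\in\{0,-1,-2\}.
\]
A negative value is excluded by dominance and the value $0$ by
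$\Theta$-regularity. This proves \eqref{eq:star}.

i) Write $\ch L(\lambda-\alpha)=\sum_\xi a_\xi\ch M(\xi)$, where
$\xi\in W.\lambda$, $\xi\le\lambda-\alpha$ and $a_{\lambda-\alpha}=1$.
The coefficient of $\ch M(\lambda+\varpi)$ in
$\ch(L(\lambda-\alpha)\otimes E)$ is $\sum_\xi a_\xi\dim E_{\varpi+\lambda-\xi}$.
By \eqref{eq:star} only $\xi=\lambda-\alpha$ contributes, so this coefficient is
$\dim E_{\varpi_{K-1}}=1$.

ii) Suppose $w(\mu+\varpi')=\mu+\varpi$. Then $w\varpi'=\varpi+\mu-w\mu$, and
\eqref{eq:star} gives $w=y$ or $w=w_\alpha y$ with $y\mu=\mu$. The element $y$ is
a product of reflections in singular roots and hence fixes $\alpha$.
Since $X_\alpha$ kills a non-zero vector of weight $\varpi'$, the same is true of
the weight $y\varpi'$. Thus
\[
 \dim E_{y\varpi'}>\dim E_{y\varpi'+\alpha},\qquad \ang{y\varpi'}\alpha\ge0.
\]
If $w=y$, then $y\varpi'=\varpi_K$ and the first inequality fails. If
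$w=w_\alpha y$, then $y\varpi'=w_\alpha\varpi_{K-1}$ and the second one fails.
\end{proof}

The Casimir operator need not separate the characters in ii), even for generic
$\lambda$. We therefore use a different weight for it.

\begin{prop}[extra eigenvalue]\label{prop:cas}
Let $\pi$ be faithful and irreducible. Suppose
\begin{align}
 \mu-w\mu&\ne\varpi-\varpi'
 &&(w\in W\setminus W_\Theta,\ \ \varpi,\varpi'\in\cW),\label{eq:G1}\\
 |\mu+\varpi|^2&\ne|\mu+\varpi'|^2
 &&(\varpi\in\cW,\ \varpi'\in\cW_\Theta,\
 \varpi|_{\fa_\Theta}\ne\varpi'|_{\fa_\Theta}).\label{eq:G2}
\end{align}
Then $\mu$ is regular, and for each $\alpha\in\Theta$ the operator $\Delta_\pi$
has an eigenvalue on $L(\lambda-\alpha)\otimes E$ which is not a root of
$q^{\Delta_\pi}_{\pi,\Theta}(x;\lambda)$.
\end{prop}
\begin{proof}
A singular root $\beta$ would lie outside $\Sigma_\Theta$, and $w_\beta$ would
violate \eqref{eq:G1}. So $\mu$ is regular.

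Let $\Theta_1$ be the connected component of $\Theta$ containing $\alpha$, and
$\fm$ the corresponding simple ideal of $\fg_\Theta$. We claim that
$E(\Lambda)\subset\fm E$ for some weight $\Lambda$ of $\fa_\Theta$ in $E$.
If $\varpi_0$ is not orthogonal to $\Theta_1$, then $e_0\in\fm E$ and we take
$E(\Lambda)=U(\fg_\Theta)e_0$. Otherwise let $\gamma_{J+1}$ be the first member
of the path in Lemma~\ref{lem:chain} lying in $\Theta_1$. Then $J\ge1$ and
$\gamma_J\notin\Theta$. Put $\Theta'=\Theta\cup\{\gamma_1,\ldots,\gamma_{J-1}\}$
and $\Lambda=\varpi_J|_{\fa_\Theta}$. Counting the simple roots outside $\Theta'$
gives
\[
 E(\Lambda)\subset U(\fg_{\Theta'})X_{-\gamma_J}U(\fg_{\Theta'})e_0.
\]
The Dynkin diagram has no cycle, so $\fm$ is an ideal of $\fg_{\Theta'}$.
It kills $e_0$ and hence $U(\fg_{\Theta'})e_0$. Therefore $\fa\cap\fm$ acts on
$X_{-\gamma_J}U(\fg_{\Theta'})e_0$ by the non-zero weight $-\gamma_J$, and this
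space lies in the $\fg_{\Theta'}$-module $\fm E$. The claim follows.
In particular $\fm$ acts non-trivially on every irreducible
$\fg_\Theta$-submodule of $E(\Lambda)$.

For a weight $\varpi$ of $E(\Lambda)$ we have $|\mu+\varpi|^2=C+c(\varpi)$, where
$C$ is independent of $\varpi$ and $c(\varpi)\ge0$ is the squared length of the
projection of $\varpi+\rho(\Theta)$ to the span of $\Theta$. Choose an irreducible
$\fg_\Theta$-submodule $E'\subset E(\Lambda)$ whose highest weight $\varpi^*$ has
the least value of $c$. Let $L^\Theta$ be the irreducible $\fg_\Theta$-module with
highest weight $\lambda-\alpha$. Lemma~\ref{lem:key}, applied to $\fg_\Theta$ and
$E'$, gives a weight $\varpi\ne\varpi^*$ of $E'$ such that the
$\fg_\Theta$-infinitesimal character of $\lambda+\varpi$ occurs in
$L^\Theta\otimes E$. Since $\varpi$ is not the highest weight of $E'$, we have
$c(\varpi)<c(\varpi^*)$. By the choice of $E'$ and \eqref{eq:G2}, the number
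$|\mu+\varpi|^2-|\rho|^2$ is not a root of $q^{\Delta_\pi}_{\pi,\Theta}$.

It remains to see that $\chi_{\lambda+\varpi}$ occurs in
$L(\lambda-\alpha)\otimes E$. Write
$\ch L(\lambda-\alpha)=\sum_{w\in W}a_w\ch M(w.\lambda)$. As $L^\Theta$ is the top
$\fa_\Theta$-weight space of $L(\lambda-\alpha)$, we have
$\ch L^\Theta=\sum_{w\in W_\Theta}a_w\ch M^\Theta(w.\lambda)$ with the Verma
modules $M^\Theta$ of $\fg_\Theta$. The coefficients of $\ch M(\zeta)$ in
$\ch(L(\lambda-\alpha)\otimes E)$ and of $\ch M^\Theta(\zeta)$ in
$\ch(L^\Theta\otimes E)$ are
\[
 \sum_{w\in W}a_w\dim E_{\zeta-w.\lambda}\quad\text{and}\quad
 \sum_{w\in W_\Theta}a_w\dim E_{\zeta-w.\lambda}.
\]
The second sum is non-zero for some $\zeta\in W_\Theta.(\lambda+\varpi)$, and then
$\zeta-y.\lambda\in\cW$ for some $y\in W_\Theta$. If also
$\zeta-w.\lambda\in\cW$, then $\mu-y^{-1}w\mu$ is a difference of two weights, and
$w\in W_\Theta$ by \eqref{eq:G1}. So the two sums agree for this $\zeta$.
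\end{proof}

\section{Generators Attached to Simple Roots}\label{sec:root}

Let $\cH\subset U(\fg)$ be the symmetrization of the space of harmonic
polynomials, with its grading. We need the following known results, in which $V$
is a finite dimensional semisimple $\fg$-module.

\begin{prop}\label{prop:known}
{\rm i) (Kostant \cite{Ko1})} $U(\fg)\simeq Z(\fg)\otimes\cH$ and
$\dim\Hom_\fg(V,\cH)=\dim V_0$. If $V$ is irreducible with highest weight $\kappa$
in the root lattice, the largest degree in which $V$ occurs in $\cH$ is
$\hgt\kappa$, and it occurs once in that degree.

\noindent
{\rm ii) (Duflo, see \cite[8.4.3]{Di})} $\Ann M(\lambda)=I(\lambda)$ for all
$\lambda\in\fa^*$.

\noindent
{\rm iii) (\cite{BG}, \cite{Jo}; see also \cite[\S3]{OO})} Suppose $\mu$ is
dominant. Then $V\otimes M(\lambda)$ is projective in the category $\mathcal O$.
For a submodule $N\subset M(\lambda)$ put $A(N)=\Ann(M(\lambda)/N)$. Then
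\begin{gather}
 \Hom_\fg\bigl(V,\cH\cap A(N)\bigr)\simeq\Hom_\fg\bigl(V\otimes M(\lambda),N\bigr)
 \label{eq:hom}\\
 \intertext{by the action on $M(\lambda)$, and}
 \dim\Hom_\fg\bigl(V\otimes M(\lambda),M(\xi)\bigr)=\dim V_{\xi-\lambda},
 \label{eq:dim}\\
 I=A\bigl(IM(\lambda)\bigr)\quad\text{for every two-sided ideal }
 I\supset I(\lambda).\label{eq:inj}
\end{gather}
\end{prop}

\begin{defn}[root module]
For $\nu\in\Sigma$ let $\kappa$ be the dominant root in $W\nu$, and $V^\nu$ the
irreducible module with highest weight $\kappa$. It is self-dual. For
$\beta\in W\nu$ fix a non-zero vector $v_\beta\in V^\nu$ of weight $\beta$. Put
\begin{equation}\label{eq:r}
 r_\nu(\lambda)=\prod_{\beta\in\Sigma^+}\ \prod_{0\le j<-\ang\nu{\beta^\vee}}
 \bigl(\ang{\lambda+\rho}{\beta^\vee}+j\bigr).
\end{equation}
Let $\psi$ be the character of $U(\bar\fn)$ with $\psi(X_{-\beta})=1$ for
$\beta\in\Psi$.
\end{defn}

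\begin{lem}[singular vector]\label{lem:sing}
There is a polynomial map $u_\nu$ from $\fa^*$ to the $\nu$-weight space of
$U(\bar\fn)\otimes V^\nu$ with the following properties.

\noindent
{\rm i)} As a vector of $M(\lambda-\nu)\otimes V^\nu$, $u_\nu(\lambda)$ is killed
by $\fn$.

\noindent
{\rm ii)} Its component in $1\otimes V^\nu$ is $r_\nu(\lambda)\,1\otimes v_\nu$.

\noindent
{\rm iii)} If $Y(\lambda)\otimes v_\kappa$ is its component in
$U(\bar\fn)\otimes v_\kappa$, then $\psi(Y(\lambda))$ is a non-zero constant.
\end{lem}
\begin{proof}
Put $V=V^\nu$ and $\xi=\lambda-\nu$. If $M(\xi)$ is irreducible, it is isomorphic
to its contravariant dual, and taking the component in $1_\xi\otimes V$ gives
bijections
\begin{equation}\label{eq:lead}
 \bigl(M(\xi)\otimes V\bigr)^\fn_{\xi+\zeta}\simeq V_\zeta.
\end{equation}
Let $u=\sum_{\eta\ge0}u_\eta$, with
$u_\eta\in U(\bar\fn)_{-\eta}\otimes V_{\nu+\eta}$, correspond to $v_\nu$.
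For $D\in U(\fn)_\eta$ we have $(D\otimes1)u_\eta=1_\xi\otimes D'v_\nu$, where
$D\mapsto D'$ is the antipode. This is a linear system for $u_\eta$ with constant
right-hand side, whose matrix is the Shapovalov matrix $S_\eta(\xi)$.
Up to a non-zero constant \cite[\S5.8]{Hu},
\[
 \det S_\eta(\xi)=\prod_{\beta\in\Sigma^+}\prod_{n\ge1}
 \bigl(\ang{\xi+\rho}{\beta^\vee}-n\bigr)^{\dim U(\bar\fn)_{n\beta-\eta}}.
\]
Thus $u$ is rational in $\xi$, with poles only on the hyperplanes
$\ang{\xi+\rho}{\beta^\vee}=n$.

Let $\xi_0$ be a very general point of such a hyperplane. Then $M(\xi_0-n\beta)$
is irreducible and embeds in $M(\xi_0)$. Its weight space of weight $\xi_0-\eta$
lies in $\Ker S_\eta(\xi_0)$ and has dimension equal to the order of
$\det S_\eta(\xi_0+t\beta)$ at $t=0$. Hence it is the whole kernel, and the
elementary divisors of $S_\eta(\xi_0+t\beta)$ over $\mathbb C[[t]]$ are $1$ or
$t$. So the pole of $u$ is at most simple, and its residue is an $\fn$-invariant
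vector of weight $\xi_0+\nu$ in $M(\xi_0-n\beta)\otimes V$. By \eqref{eq:lead} the
residue vanishes unless $\nu+n\beta$ is a weight of $V$. In that case
$|\nu+n\beta|^2\le|\nu|^2$, that is, $n\le-\ang\nu{\beta^\vee}$, and the equation
of the hyperplane is the factor of \eqref{eq:r} with $j=-\ang\nu{\beta^\vee}-n$.
Therefore $u_\nu=r_\nu u$ is a polynomial map satisfying i) and ii).

The Casimir operator shows that $\sum_{\beta\in\Sigma^+}X_{-\beta}X_\beta$ acts on
$M(\xi)_{\xi-\eta}$ by $\ang{\xi+\rho}\eta-\frac12|\eta|^2$. Moreover
$(X_\beta\otimes1)u_\eta=-(1\otimes X_\beta)u_{\eta-\beta}$. Since $\psi$ kills
the non-simple root vectors, $y_\eta=(\psi\otimes1)u_\eta$ satisfies
\begin{equation}\label{eq:rec}
 \bigl(\ang{\xi+\rho}\eta-\tfrac12|\eta|^2\bigr)y_\eta
 =-\sum_{\beta\in\Psi}X_\beta y_{\eta-\beta},\qquad y_0=v_\nu.
\end{equation}
So $y_\eta$ is a rational function of degree at most $-\hgt\eta$.
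On the other hand,
\[
 \deg r_\nu=\frac12\sum_{\beta\in\Sigma^+}
 \bigl(|\ang\nu{\beta^\vee}|-\ang\nu{\beta^\vee}\bigr)
 =\ang{\kappa-\nu}{\rho^\vee}=\hgt(\kappa-\nu)=:d,
\]
where $\rho^\vee$ is half the sum of the positive coroots. Hence the polynomial
$r_\nu y_{\kappa-\nu}=\psi(Y)v_\kappa$ is constant. Put $\xi=t\rho^\vee$ and let
$t\to\infty$. Then $t^{-d}r_\nu$ has a positive limit, and by \eqref{eq:rec}
$t^dy_{\kappa-\nu}$ tends to $(-e)^dv_\nu/d!$, where
$e=\sum_{\beta\in\Psi}X_\beta$.

Finally we show $e^dv_\nu\ne0$. Let $m$ be maximal with $e^mv_\nu\ne0$. In
$\mathbb P(V)$ the point $[e^mv_\nu]=\lim_{t\to\infty}[\exp(te)v_\nu]$ lies in the
closed orbit of $[v_\kappa]$ and is fixed by $\exp(\mathbb Ce)$. Its stabilizer is
a parabolic subalgebra containing $e$. It contains $\mathfrak b$, the only Borel
subalgebra containing the regular nilpotent element $e$. Thus
$e^mv_\nu\in\mathbb Cv_\kappa$ and $m=d$.
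\end{proof}

By the self-duality of $V^\nu$, the vector $u_\nu(\lambda)$ defines a
$\fg$-homomorphism
\[
 T_{\nu,\lambda}:V^\nu\otimes M(\lambda)\to M(\lambda-\nu).
\]
Up to non-zero constants it satisfies
\begin{equation}\label{eq:T}
 T_{\nu,\lambda}(v_{-\nu}\otimes1_\lambda)=r_\nu(\lambda)1_{\lambda-\nu},\qquad
 T_{\nu,\lambda}(v_{-\kappa}\otimes1_\lambda)=Y(\lambda)1_{\lambda-\nu}.
\end{equation}

\begin{thm}[generator]\label{thm:Phi}
Let $\alpha\in\Psi$ and let $\varphi_1,\ldots,\varphi_k$ be a homogeneous basis of
$\Hom_\fg(V^\alpha,\cH)$ in which $\varphi_k$ has the top degree. There are unique
polynomials $c_1,\ldots,c_{k-1}$ on $\fa_{\{\alpha\}}^*$ such that
\[
 \Phi_\alpha(\lambda)=\varphi_k+c_{k-1}(\lambda)\varphi_{k-1}+\cdots
 +c_1(\lambda)\varphi_1
\]
satisfies the linear equations
\begin{equation}\label{eq:lin}
 \bigl(\Phi_\alpha(\lambda)v\bigr)_\fa(\lambda)=0\qquad(\forall v\in V^\alpha_0).
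\end{equation}
For all $\lambda\in\fa^*_{\{\alpha\}}$ we have
$\Phi_\alpha(\lambda)V^\alpha\subset\Ann M_{\{\alpha\}}(\lambda)$ and, with a
constant $C\ne0$,
\begin{equation}\label{eq:prod}
 \Phi_\alpha(\lambda)v_{-\alpha}\equiv C\,r_\alpha(\lambda)X_{-\alpha}
 \mod J(\lambda).
\end{equation}
\end{thm}
\begin{proof}
Put $V=V^\alpha$ and regard $T_{\alpha,\lambda}$ as a map into
$M(\lambda)\simeq U(\bar\fn)$. The maps
\[
 t_i(\lambda):v\mapsto\varphi_i(v)1_\lambda,\qquad
 t(\lambda):v\mapsto T_{\alpha,\lambda}(v\otimes1_\lambda)
\]
belong to the finite dimensional space $\Hom_\fa(V,U(\bar\fn))$ and are polynomial
in $\lambda$. If $\varphi\in\Hom_\fg(V,\cH)$ and $\varphi(V)1_\lambda=0$, then
$\varphi(V)$ kills $M(\lambda)$ and $\varphi=0$ by
Proposition~\ref{prop:known}~i),~ii). So the $t_i(\lambda)$ are linearly
independent at {\it every\/} point. For very general $\lambda$, $\mu$ is dominant
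and $t(\lambda)$ is in their span by \eqref{eq:hom}. It is then in their span
everywhere, and by Cramer's rule $t=\sum b_it_i$ with everywhere regular, hence
polynomial, coefficients $b_i$.

Evaluate at $v_{-\kappa}$ and apply $\psi$. A product of fewer than $\hgt\kappa$
negative root vectors with weight $-\kappa$ has a non-simple factor. Hence
$\psi(t_i(\lambda)v_{-\kappa})=0$ for $i<k$. By \eqref{eq:T} and
Lemma~\ref{lem:sing}~iii), the product of the polynomials $b_k(\lambda)$ and
$\psi(t_k(\lambda)v_{-\kappa})$ is a non-zero constant. So $b_k$ is a non-zero
constant, and we put $c_i=b_i/b_k$. Then $\Phi_\alpha(\lambda)$ acts on
$M(\lambda)$ by $b_k^{-1}T_{\alpha,\lambda}$, whose image lies in
$M(\lambda-\alpha)$. With \eqref{eq:T} this gives all assertions except
uniqueness.

Let $\lambda$ be very general and let $\varphi\in\Hom_\fg(V,\cH)$ satisfy
\eqref{eq:lin}. Then $\varphi(V)M(\lambda)=U(\bar\fn)\varphi(V)1_\lambda$ is a
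proper submodule, so $\varphi(V)$ kills $L(\lambda)=M_{\{\alpha\}}(\lambda)$.
By \eqref{eq:hom} and \eqref{eq:dim} such $\varphi$ form a space of dimension
$\dim V_{-\alpha}=1$.
\end{proof}

\section{Two-sided ideals}\label{sec:ideal}

For $\lambda\in\fa_\Theta^*$ we put
\[
 I_\Theta(\lambda)=I(\lambda)+
 \sum_{\alpha\in\Theta}U(\fg)\,\Phi_\alpha(\lambda)V^\alpha.
\]
This is a two-sided ideal contained in $\Ann M_\Theta(\lambda)$.

\begin{thm}[gap]\label{thm:gap}
The ideal $I_\Theta(\lambda)$ describes the gap if and only if
$r_\alpha(\lambda)\ne0$ for all $\alpha\in\Theta$. This holds for every
$\Theta$-regular $\lambda$. In particular
\[
 J_\Theta(\lambda)=\Ann M_\Theta(\lambda)+J(\lambda)
\]
for every $\Theta$-regular $\lambda$, and hence whenever $\lambda+\rho$ is regular.
\end{thm}
\begin{proof}
The module $I_\Theta(\lambda)M(\lambda)$ is the sum of the submodules
$U(\bar\fn)(\Phi_\alpha(\lambda)V^\alpha)1_\lambda\subset M(\lambda-\alpha)$.
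Only the summand indexed by $\alpha$ can have the weight $\lambda-\alpha$, and by
\eqref{eq:prod} its weight space is
$\mathbb C\,r_\alpha(\lambda)X_{-\alpha}1_\lambda$. The first claim follows from
\eqref{eq:gap2}.

Suppose the factor of $r_\alpha(\lambda)$ indexed by $(\beta,j)$ vanishes. Then
\[
 \ang\mu{\beta^\vee}=-j\le0<-\ang\alpha{\beta^\vee}-j=\ang\mu{w_\alpha\beta^\vee},
\]
and $\beta\notin\Sigma_\Theta$ because $\beta$ is positive. If $j>0$, then
$S_\beta$ contains both signs. If $j=0$, then $\beta$ is singular and not
orthogonal to $\alpha$. In either case $\lambda$ is not $\Theta$-regular.
\end{proof}

\begin{thm}[annihilator]\label{thm:ann}
If $\lambda$ is weakly $\Theta$-regular, in particular if $\lambda+\rho$ is
regular or dominant, then $I_\Theta(\lambda)=\Ann M_\Theta(\lambda)$.
\end{thm}
\begin{proof}
We may assume $\Theta\ne\emptyset$. Suppose first that $\mu$ is dominant.
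By projectivity, any homomorphism from $V\otimes M(\lambda)$ to
$\sum_{\alpha\in\Theta}M(\lambda-\alpha)$ lifts to the direct sum. Hence
\eqref{eq:hom} gives
\begin{equation}\label{eq:sum}
 \Ann M_\Theta(\lambda)=\sum_{\alpha\in\Theta}\Ann M_{\{\alpha\}}(\lambda).
\end{equation}
We claim that for $\alpha\in\Theta$ and any non-zero
$\varphi\in\Hom_\fg(V^\alpha,\cH\cap\Ann M_{\{\alpha\}}(\lambda))$
\begin{equation}\label{eq:one}
 \Ann M_{\{\alpha\}}(\lambda)=I(\lambda)+U(\fg)\varphi(V^\alpha).
\end{equation}

Start with $\nu=\alpha$. As long as there is a singular $\beta\in\Sigma^+$ with
$\ang\nu\beta<0$, replace $\nu$ by $w_\beta\nu>\nu$. At each step
$w_\beta.(\lambda-\nu)=\lambda-w_\beta\nu$, so
$M(\lambda-w_\beta\nu)\subset M(\lambda-\nu)$ by Verma's theorem. We end with
$\nu\in W\alpha$ such that $M(\lambda-\nu)\subset M(\lambda-\alpha)$ and
$r_\nu(\lambda)\ne0$. Indeed, the factors of \eqref{eq:r} with $j=0$ are non-zero
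by construction and the others by dominance.

Since $\dim V_{-\nu}=\dim V_{-\alpha}$ for every $V$, it follows from
\eqref{eq:hom} and \eqref{eq:dim} that the inclusion
$A(M(\lambda-\nu))\subset\Ann M_{\{\alpha\}}(\lambda)$ is an equality. They also
show that $\varphi$ acts on $M(\lambda)$ by a non-zero multiple of
$T_{\nu,\lambda}$. This map is onto $M(\lambda-\nu)$ by \eqref{eq:T}. Now
\eqref{eq:inj} gives \eqref{eq:one}.

In general take $w$ as in Lemma~\ref{lem:reg}~ii). By Theorem~\ref{thm:BJ} applied
to $\{\alpha\}$, the map $\Phi_\alpha(\lambda)$ sends $V^\alpha=V^{w\alpha}$ into
$\cH\cap\Ann M_{\{w\alpha\}}(w.\lambda)$. It is non-zero because the coefficient
of $\varphi_k$ is $1$. So \eqref{eq:sum} and \eqref{eq:one} for
$(w\Theta,w.\lambda)$ give $I_\Theta(\lambda)=\Ann M_{w\Theta}(w.\lambda)$, which
equals $\Ann M_\Theta(\lambda)$ by Theorem~\ref{thm:BJ}.
\end{proof}

We say that $\Delta\in Z(\fg)$ is {\it separating\/} at $\lambda$ if distinct
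characters in the finite set $\{\chi_{\lambda+\varpi};\,\varpi\in\cW\}$ take
distinct values on $\Delta$. In the linear span of a system of generators of
$Z(\fg)$ this excludes only finitely many hyperplanes.

\begin{thm}[generation by minimal polynomials]\label{thm:main}
Let $\pi$ be any faithful irreducible finite dimensional representation of $\fg$,
let $\Theta\subset\Psi$ and $\lambda\in\fa_\Theta^*$. Then
\[
 I^\Delta_{\pi,\Theta}(\lambda)=\Ann M_\Theta(\lambda)\quad\text{and}\quad
 J_\Theta(\lambda)=I^\Delta_{\pi,\Theta}(\lambda)+J(\lambda)
\]
in each of the following cases.

\noindent
{\rm i)} $\lambda+\rho$ is regular, or more generally $\lambda$ is
$\Theta$-regular, and $\Delta$ is separating at $\lambda$.

\noindent
{\rm ii)} $\Delta=\Delta_\pi$, so that the ideal is $I_{\pi,\Theta}(\lambda)$, and
$\lambda$ satisfies \eqref{eq:G1} and \eqref{eq:G2}. These conditions exclude only
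finitely many proper affine subspaces of $\fa_\Theta^*$.
\end{thm}
\begin{proof}
An element $w\notin W_\Theta$ does not fix $\fa_\Theta^*$ pointwise, and the
difference of the two sides of \eqref{eq:G2} is an affine function with non-zero
linear part $2\ang\lambda{\varpi-\varpi'}$. This proves the last sentence.

In both cases $\lambda$ is $\Theta$-regular, so by Theorem~\ref{thm:gap} it
suffices to prove the first equality. Replacing $(\Theta,\lambda)$ by
$(w\Theta,w.\lambda)$ with $w\Theta\subset\Psi$ preserves the hypotheses, and it
changes neither side by Remark~\ref{rem:q}~iii) and Theorem~\ref{thm:BJ}.
By Lemma~\ref{lem:reg}~ii) we may thus assume that $\mu$ is dominant.

Put $I=I^\Delta_{\pi,\Theta}(\lambda)$ and let $\alpha\in\Theta$. By
Lemma~\ref{lem:key} in case i) and Proposition~\ref{prop:cas} in case ii),
$\Delta$ has an eigenvalue on $L(\lambda-\alpha)\otimes E$ which is not a root of
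$q^\Delta_{\pi,\Theta}(x;\lambda)$. Hence $I$ does not kill $L(\lambda-\alpha)$,
which means $IM(\lambda-\alpha)=M(\lambda-\alpha)$. Together with
Proposition~\ref{prop:kill} this gives \eqref{eq:gap2}, and then
$I=\Ann M_\Theta(\lambda)$ by \eqref{eq:inj}.
\end{proof}

\begin{rem}
i) Suppose $\lambda+\rho$ is dominant. By \cite[Theorem~3.12]{OO} an ideal
describing the gap exists only if every singular root is orthogonal to $\Theta$.
So the range of Theorem~\ref{thm:main}~i) is the largest possible among dominant
parameters. It contains every $\lambda$ to which \cite[Corollary~3.22]{OO} applies
for some representation.

\noindent
ii) Let $\Delta_1,\ldots,\Delta_r$ generate $Z(\fg)$. For each $\lambda$ the
element $\Delta(t)=\sum t^{i-1}\Delta_i$ is separating except for at most
$m=(r-1)\binom{\#\cW}2$ values of $t$. Hence the single family
$\sum_{t=0}^mI^{\Delta(t)}_{\pi,\Theta}(\lambda)$ gives the annihilator for all
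$\Theta$-regular $\lambda$.
\end{rem}

\section{Examples}\label{sec:exm}

\begin{exmp}[$A_n$, $D_n$, $E_n$]
Here $V^\alpha$ is the adjoint representation. For $\varphi_i$ one may take the
symmetrized gradients of basic invariants, projected to $\cH$. If $h$ is the
Coxeter number, $\Phi_\alpha(\lambda)$ has degree $h-1$ and
\[
 r_\alpha(\lambda)=\prod_{\beta\in\Sigma^+,\ \alpha+\beta\in\Sigma}
 \ang{\lambda+\rho}{\beta^\vee}
\]
has $h-2$ factors. For weakly $\Theta$-regular $\lambda$ the annihilator is
generated by $\Ker\chi_\lambda$ and $\#\Theta$ copies of the adjoint
representation.
\end{exmp}

\begin{exmp}[$G_2$]
Let $\alpha_1$ be short and $\alpha_2$ long, and put
$\lambda_i=\ang\lambda{\alpha_i^\vee}$. On $\lambda_1=0$ and on $\lambda_2=0$,
respectively, \eqref{eq:r} gives
\[
 r_{\alpha_1}=(\lambda_2+1)(3\lambda_2+4),\qquad
 r_{\alpha_2}=(\lambda_1+1)(\lambda_1+2)^2(\lambda_1+3).
\]
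Up to constants these are the polynomials obtained in \cite[\S4]{OO} from the
$7$-dimensional representation.
\end{exmp}

\begin{exmp}[$\mathfrak{sl}_n$]
Let $n\ge5$ and $\Theta=\Psi\setminus\{\alpha_2\}$. Let $\pi$ have lowest weight
$-(n-4)\Lambda_1-m\Lambda_2$, where $m\ge1$ and $\Lambda_i$ are the fundamental
weights. By \cite[Appendix~B]{OO}, no $\lambda$ satisfies the hypothesis of
\cite[Theorem~3.21]{OO}. Theorem~\ref{thm:main}~ii) shows that
$I_{\pi,\Theta}(\lambda)$ nevertheless satisfies \eqref{eq:ann} and \eqref{eq:gap}
outside finitely many hyperplanes.
\end{exmp}

\appendix

\section{Change of the Parabolic Subalgebra}\label{app:BJ}

The following result is known. We include a proof by Harish-Chandra's method of
radial parts.

\begin{thm}[Borho--Jantzen \cite{BJ}]\label{thm:BJ}
If $w\in W$ and $w\Theta\subset\Psi$, then
$\Ann M_\Theta(\lambda)=\Ann M_{w\Theta}(w.\lambda)$ for all
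$\lambda\in\fa_\Theta^*$.
\end{thm}
\begin{proof}
Put $M=M_\Theta(\lambda)$. Twist $M_{w\Theta}(w.\lambda)$ by an inner automorphism
so that its weights are multiplied by $w^{-1}$, and call the result $M'$.
The twist does not change the annihilator. Up to sign, the characters of $M$ and
$M'$ are the expansions, with respect to two positive systems, of the same
function
\[
 \frac{\sum_{y\in W_\Theta}\sign(y)e^{y\mu}}
 {\prod_{\beta\in\Sigma^+}(e^{\beta/2}-e^{-\beta/2})}.
\]
For $D\in U(\fg)$ of weight $0$ put $\tau_M(D)=\sum_\xi\trace(D|M_\xi)e^\xi$.
For $H\in\fa$, $\beta\in\Sigma$ and $D'$ of weight $-\beta$ we have
\[
 \tau_M(HD)=\partial_H\tau_M(D),\qquad
 (1-e^{-\beta})\tau_M(X_\beta D')=\tau_M([X_\beta,D']),
\]
and the same holds for $M'$. By induction on the degree of $D$, the series
$\tau_M(D)$ and $\sign(w)\tau_{M'}(D)$ are expansions of the same function.

If $D\in\Ann M$ has weight $0$, all its powers therefore have trace $0$ on each
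weight space of $M'$. So $D$ is nilpotent on these spaces and kills the highest
weight vector of every composition factor of $M'$. It follows that $\Ann M$ kills
every composition factor, and some power of it lies in $\Ann M'$.
The annihilator of a module induced from a character is prime, because the
quotient of $U(\fg)$ by it embeds in a ring of differential operators without zero
divisors \cite{Co}. Hence $\Ann M\subset\Ann M'$. The converse inclusion follows
by symmetry.
\end{proof}

\section{Limits of the Theorems}\label{app:bad}

\begin{exmp}[the Casimir operator is not enough]
Let $\fg=\mathfrak{gl}_8$, $E=\bigwedge^2\mathbb C^8$, $\Theta=\{\ve_4-\ve_5\}$
and
\[
 \mu=(30,20,10,1,0,-10,-20,-30),
\]
which is regular and dominant. The sequences $\mu+\ve_i+\ve_j$ $(i<j)$ are
non-increasing and hence mutually non-conjugate. So $\Delta_\pi$ is diagonalizable
on $M(\lambda)\otimes E$. The eigenvalue belonging to $\ve_i+\ve_j$ depends only
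on $\mu_i+\mu_j$. The weights outside $\cW_\Theta$ are $\ve_5+\ve_j$ with
$j\ne4,5$, and they give the sums $\pm10$, $\pm20$, $\pm30$. Since $10=30-20$,
$20=30-10$ and $30=20+10$, these sums also come from $\cW_\Theta$. Thus
$I_{\pi,\Theta}(\lambda)$ kills $M(\lambda)$, and it satisfies neither
\eqref{eq:ann} nor \eqref{eq:gap}.
\end{exmp}

In the next two examples $\fg=\mathfrak o_5$, $\Psi=\{\ve_1-\ve_2,\ve_2\}$ and
$\lambda^\circ+\rho=(\frac12,\frac12)$, which is dominant.

\begin{exmp}[weak $\Theta$-regularity is not enough for every $\pi$]
Let $\Theta=\{\ve_2\}$ and $E=\mathbb C^5$. We have
$N=M(\lambda^\circ-\ve_1-\ve_2)\subset M(\lambda^\circ-\ve_2)$. The weights
$\ve_2$ and $\ve_1+\ve_2$ both have multiplicity $2$ in $\End E$. Hence
\eqref{eq:hom} and \eqref{eq:dim} show
$I^\Delta_{\pi,\Theta}(\lambda^\circ)\subset A(N)$ for every $\Delta$. The same
formulas with $V=\mathbb C^5$ show $A(N)\subsetneq\Ann M_\Theta(\lambda^\circ)$.
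\end{exmp}

\begin{exmp}[no polynomial system works everywhere]
Let $\Theta=\{\ve_1-\ve_2\}$. The only parameter which is not weakly
$\Theta$-regular is $\lambda'=\lambda^\circ-\ve_2$, with
$\lambda'+\rho=(\frac12,-\frac12)$. No other point of $W(\lambda'+\rho)$ has
strictly decreasing coordinates, so $M_\Theta(\lambda')=L(\lambda')$. Let
$\mathbf V$ be the unique copy of $\mathbb C^5$ in $\cH$. It is the image of
$\Phi_{\ve_2}(\lambda^\circ)$, and $r_{\ve_2}(\lambda^\circ)=0$. By
Theorem~\ref{thm:gap}, $\mathbf VM(\lambda^\circ)$ is a proper submodule of
$M(\lambda')$. Hence $\mathbf V\subset\Ann M_\Theta(\lambda')$.

Now let $D(\lambda)\in\Ann M_\Theta(\lambda)$ be polynomial in
$\lambda\in\fa_\Theta^*$. Its $\mathbf V$-component in
$U(\fg)/I(\lambda)\simeq\cH$ is polynomial in $\lambda$. It vanishes for very
general $\lambda$ by \eqref{eq:hom} and \eqref{eq:dim}, since $\ve_2-\ve_1$ is not
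a weight of $\mathbb C^5$. So it vanishes at $\lambda'$. The values $D(\lambda')$
of all such families therefore form a two-sided ideal which does not contain
$\mathbf V$. In this case Theorem~\ref{thm:ann} covers every parameter that a
polynomial generator system can cover.
\end{exmp}

\end{document}
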